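\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\La}{\Lambda}
\newcommand{\lr}{\longrightarrow}
\newcommand{\msh}{\mu\mathrm{Sh}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
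\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HO}{HO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ssupp}{SS}

\begin{document}

\title{Positive microlocal holonomies via the Yoneda lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Casals and Li that the trace of a positive microlocal merodromy comes from a Hochschild 0-cycle, and is therefore regular on the whole moduli stack of sheaves. Transport along a positive path is defined for every sheaf. By the Yoneda lemma it is an endomorphism of the object that corepresents the microstalk, and this endomorphism is the required cycle. The proof extends the merodromy itself, as well as its trace.
\end{abstract}

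\maketitle

\section{Introduction}

A local system on a surface has a parallel transport along every path. Now allow it to jump along some co-oriented curves, in the way prescribed by a singular support condition. Vectors can still be carried across each curve, but only in one direction, and the resulting map need not be invertible. Transport thus survives along the paths that always cross in the permitted direction.

This situation arises for a Lagrangian filling of a Legendrian link, when the filling can be completed to a Lagrangian skeleton by attaching disks. Local systems on the filling form an open chart in a moduli stack of sheaves attached to the link. The other points of the stack give sheaves on the filling that jump along the boundaries of the disks.

\subsection{Summary}
The purpose of this note is to reprove the main theorem of Casals and Li \cite{CL} directly from this picture. We construct the one-way transport for all sheaves at once, as a natural transformation. The Yoneda lemma then produces the Hochschild cycle, and no Hochschild homology has to be computed.

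\subsection{Scientific context}
Microlocal merodromies give the cluster variables of \cite{CW,CGGLSS}, where their regularity is proven with the combinatorics of plabic graphs and weaves. Casals and Li found a criterion for regularity that holds for all links and all microlocal ranks: positivity with respect to an $\bL$-compressing system, in the sense of \cite{CG}. To our knowledge, theirs is the only earlier proof in this generality. They identify the category of a neighborhood of the path with modules over a cyclic quiver, compute its $\HH_0$ and the associated functions, and move a class to the whole skeleton by corestriction functors.

The statement, and the insight that positivity makes all the arrows along the path point the same way, are due to them. Our tools are also known. The one-way map across a co-oriented curve is classical \cite{KS,STZ}, and surfaces with attached disks were studied through conormal models by Shende, Treumann and Williams \cite{STW}. Corepresentatives of microstalks were introduced by Nadler \cite{Na}. Traces of algebra elements are the standard functions on spaces of representations \cite{LBP}; see \cite{BD,LP} for their use on moduli of objects. What we add is the shorter route through these ideas.

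\subsection{Main result}
Let $\La\subset T^*_\infty\R^2$ be a $(\ft,T)$-pointed Legendrian link. This means that the finite set $T$ cuts $\La$ into intervals, each containing exactly one point of $\ft$. Let $L\subset T^*\R^2$ be an embedded exact Lagrangian filling of $\La$. An $\bL$-compressing system $\D$ consists of Lagrangian disks $D_1,\dots,D_{b_1(L)}$, attached cleanly to $L$ along immersed curves $\gamma_i$ and otherwise disjointly embedded, such that $\bL=L\cup\bigcup_iD_i$ is a relative Lagrangian skeleton of $(T^*\R^2,\La)$.

A relative 1-cycle is a path $\eta:[0,1]\to L$ with ends in $\ft$; ends elsewhere in $\La\setminus T$ are first slid to $\ft$. It is \emph{$\D$-positive} if each of its crossings with the $\gamma_i$ is positive, see Definition \ref{def:positive}.

Write $\cC=\Sh^c_{\La,\ft}(\R^2)_0$ for the pointed category of sheaves, $\M(\La,\ft)$ for its derived moduli stack, and $T(L)\subset\M(\La,\ft)$ for the chart of local systems on $L$, of all ranks.\footnote{The subscript $0$ indicates compact support. It is left out of the statement of \cite[Theorem 1.1]{CL}, but this is the category whose moduli stack is $\M(\La,\ft)$, and the one in which the cycle is constructed there.} Section \ref{sec:setting} recalls these objects, and the map $\HO$ from Hochschild cycles to functions.

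\begin{thm}[{\cite[Theorem 1.1]{CL}}]\label{thm:main}
Let $\La$, $L$ and $\D$ be as above. For every $\D$-positive relative 1-cycle $\eta$ there is a class $H_\eta\in\HH_0(\cC)$ such that the function
\[
\HO(H_\eta)\in \mathrm{H}^0\Gamma(\M(\La,\ft),\cO_{\M(\La,\ft)})
\]
restricts on $T(L)$ to the trace of the microlocal merodromy along $\eta$.
\end{thm}

The proof gives the following along the way.

\begin{cor}\label{cor:main}
The merodromy along a $\D$-positive relative 1-cycle extends from $T(L)$ to an endomorphism of the universal microstalk over all of $\M(\La,\ft)$.
\end{cor}

\begin{remark}\label{rmk:positivity}
Positivity at each crossing is the hypothesis used in the proof in \cite[Sections 4.2 and 4.5]{CL}, and it is spelled out in \cite[Section 4.6]{CL}. The introduction of that paper writes it as $\langle\eta,\gamma_i\rangle\geq0$. This should not be read as a condition on algebraic intersection numbers alone: Appendix \ref{app} shows that the theorem would then be false.\hfill$\Box$
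\end{remark}

\subsection{Outline of the argument}
There are three steps.
\begin{enumerate}
\item Every sheaf with singular support in $\La$ gives an ordinary sheaf on a neighborhood of $\eta$ in $L$ (Lemma \ref{lem:restrict}).
\item If $\eta$ is positive, that sheaf has a transport along $\eta$ (Lemma \ref{lem:transport}).
\item This transport is a natural endomorphism of a functor corepresented by an object $P\in\cC$, so it is an endomorphism of $P$. Its class is $H_\eta$ (Section \ref{sec:proof}).
\end{enumerate}
From \cite{CL} we take only definitions. The one substantial result that we quote is the theory of microlocal sheaves on skeleta, Theorem \ref{thm:NS}. It is quoted in \cite{CL} as well, where it already underlies the description of $T(L)$. We need no corestriction functors, stabilization formula, quiver models or duality for smooth dg-categories. The appendix plays no part in the proof.

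\medskip
\noindent{\bf Notation}: The ground ring $k$ is commutative and unital. Categories, functors and natural transformations are $k$-linear and derived, and limits and colimits are homotopy limits and colimits. For a closed conic set $N\subset T^*S$, we write $\Sh_N(S)$ for the sheaves $G$ on $S$ with singular support $\ssupp(G)\subset N$. Complexes may be unbounded; see \cite{RS} for the use of \cite{KS} in that setting. We include the cylindrical end in $L$, so that basepoints are interior points.\hfill$\Box$

\section{Dg-categories and moduli of pointed sheaves}\label{sec:setting}

This section recalls the terms in Theorem \ref{thm:main}. The two formulas to retain are \eqref{eq:P} and \eqref{eq:trace}.

\subsection{The pointed dg-category}
Let $\Sh_\La(\R^2)_0$ be the category of compactly supported sheaves whose singular support at infinity lies in $\La$. It is compactly generated, and the microstalk functor $m_t$ at $t\in\La$ is corepresented by a compact object $P_t$, see \cite{Na} or \cite[Section 4]{GPS}. The category $\cC$ is defined in \cite[Sections 2.1--2.2]{CL} as the pushout of
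\[
\Perf(k)\longleftarrow\prod_{t\in\ft}\Perf(k)\lr\Sh^c_\La(\R^2)_0 ,
\]
where the superscript $c$ denotes compact objects, and the copy of $k$ indexed by $t$ goes to $k$ on the left and to $P_t$ on the right. Let $P\in\cC$ be the image of $k\in\Perf(k)$.

The functor $\Fun((-)^{op},\Mod(k))$ takes pushouts to pullbacks. A module $X:\cC^{op}\to\Mod(k)$ is therefore a triple $(F,V,\phi)$, consisting of a sheaf $F\in\Sh_\La(\R^2)_0$, a complex $V$, and isomorphisms $\phi_t:V\to m_tF$ for $t\in\ft$. In this description
\begin{equation}\label{eq:P}
X(P)=V.
\end{equation}

\subsection{The moduli stack and the map $\HO$}
The stack $\M=\M(\La,\ft)$ has functor of points $A\mapsto\Map(\cC^{op},\Perf(A))$ on simplicial commutative $k$-algebras \cite{TV}. It thus carries a tautological functor $\cE:\cC^{op}\to\Perf(\M)$. We call $\cV=\cE(P)$ the \emph{universal microstalk}. The map $\HO$ of \cite[Section 4.1]{CL} and \cite[Section 5.2]{BD} is the composite
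\[
\HH_0(\cC)\cong\HH_0(\cC^{op})\xrightarrow{\ \cE\ }\HH_0(\Perf(\M))\lr \mathrm{H}^0\Gamma(\M,\cO_\M).
\]
The last arrow is the 0-form part of the Hochschild--Kostant--Rosenberg map. Over $\Spec A\to\M$ it is $\HH(\Perf(A)/k)\to\HH(\Perf(A)/A)\simeq A$, so it is the trace of endomorphisms of perfect complexes.

Any $a\in \mathrm{H}^0\End_\cC(P)$ defines a class $[a]\in\HH_0(\cC)$, represented by a Hochschild chain of length zero. By the definition just given,
\begin{equation}\label{eq:trace}
\HO([a])=\tr\big(\cE(a):\cV\to\cV\big).
\end{equation}

\subsection{The chart of a filling}\label{ssec:chart}
A skeleton $\bL$ carries a sheaf of dg-categories $\msh_\bL$, the Kashiwara--Schapira stack. We use the following two properties, for which see \cite[Theorems 1.1, 1.3 and Section 9]{NS}; compare \cite[Theorems 1.1 and 1.4]{GPS}.

\begin{thm}[Nadler--Shende]\label{thm:NS}\leavevmode
\begin{enumerate}
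\item[(i)] Over an open subset of $\bL$, the sheaf $\msh_\bL$ is determined by the germ of the contactization along that subset, with its Maslov data. For a closed conic Lagrangian $N\subset T^*S$ and the Maslov data of the cotangent fibers, the sections of $\msh_N$ over an open disk bundle form the category $\Sh_N(S)$.
\item[(ii)] If $\bL$ is a relative skeleton of $(T^*\R^2,\La)$, there is an equivalence $\Sh_\La(\R^2)_0\simeq\msh_\bL(\bL)$ that respects microstalks along $\La$.
\end{enumerate}
\end{thm}

The chart $T(L)$ is defined with respect to a brane structure on $L$, that is, an identification along $L$ of the Maslov data of $T^*\R^2$ and of $T^*L$. This identifies the objects of $\msh_\bL(\bL)$ supported on $L$ with local systems $\cL\in\Loc(L)$, and the microstalk at $t$ with the stalk $\cL_t$. Then $T(L)\subset\M$ is the locus of triples of the form $(\cL,V,\phi)$, as in \cite[Sections 3.4 and 4.5]{CL}. The \emph{microlocal merodromy} along a path $\eta$ from $t$ to $t'$ is the automorphism
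\begin{equation}\label{eq:merodromy}
\mu_\eta=\phi_{t'}^{-1}\circ\mathrm{hol}_\eta(\cL)\circ\phi_t
\end{equation}
of $\cV|_{T(L)}$, where $\mathrm{hol}_\eta(\cL):\cL_t\to\cL_{t'}$ is parallel transport.

\section{Kashiwara--Schapira stacks and one-way transport}\label{sec:transport}

This section extends the middle factor of \eqref{eq:merodromy} from local systems to all sheaves.

\subsection{The skeleton near a relative cycle}
As in \cite[Section 4.2]{CL}, the path $\eta$ meets $\bigcup_i\gamma_i$ finitely many times, transversely and away from multiple points. It may intersect itself. By the normal form for clean Lagrangian intersections \cite{Po}, each crossing point has a Darboux chart in $T^*\R^2$, with base coordinates $(x,y)$ and dual coordinates $(p,q)$, in which $L$ is the zero section and
\begin{equation}\label{eq:model}
\bL=L\cup\{x=0,\ q=0,\ p\leq0\}.
\end{equation}
Thus the disk co-orients its boundary $\{x=0\}$.

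\begin{definition}\label{def:positive}
A crossing is \emph{positive} if $x$ increases along $\eta$ in the chart \eqref{eq:model}. The path $\eta$ is \emph{$\D$-positive} if all its crossings are positive.\hfill$\Box$
\end{definition}

With this sign, the quiver arrows of \cite[Section 4.2]{CL} point along $\eta$. For a small open neighborhood $S\subset L$ of the image of $\eta$, let $N\subset T^*S$ be the union of the zero section and the half-conormals in \eqref{eq:model}.

\begin{lemma}\label{lem:restrict}
For $S$ small enough, there are a functor $r:\Sh_\La(\R^2)_0\to\Sh_N(S)$ and natural isomorphisms $m_tF\simeq(rF)_t$ at the ends $t$ of $\eta$. On $\Loc(L)$, the functor is restriction to $S$ and the isomorphisms are those of Subsection \ref{ssec:chart}.
\end{lemma}

\begin{proof}
By the relative Weinstein neighborhood theorem, the finitely many charts \eqref{eq:model} extend, after shrinking, to a Weinstein neighborhood of $S$. Away from the crossings $\eta$ misses the disks. Hence $\bL\cap U=N\cap U$ for $S$ small and $U\subset T^*S$ a thin disk bundle.

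The Liouville form defining $\bL$ and that of $T^*S$ both vanish along $N\cap U$, and their difference is closed. Since $U$ and $N\cap U$ retract radially to $S$, the difference is $df$ with $f=0$ on $N\cap U$. Translation by $f$ in the $\R$-direction then identifies the two contactizations $U\times\R$ and fixes $(N\cap U)\times\{0\}$. The brane structure identifies the two Maslov data over $S$, hence over $U$. By Theorem \ref{thm:NS} we may define $r$ as the restriction
\[
\Sh_\La(\R^2)_0\simeq\msh_\bL(\bL)\lr\msh_\bL(\bL\cap U)\simeq\msh_N(N\cap U)\simeq\Sh_N(S).
\]
On objects supported on $L$, this is the identification with local systems given by the brane structure. Near the ends of $\eta$ we have $\bL=L$, so the same holds there for every object. This gives the remaining assertions.
\end{proof}

\subsection{Transport along a positive cycle}
The next lemma is the only place where positivity is used.

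\begin{lemma}\label{lem:transport}
If $\eta$ is $\D$-positive, there is a map $\tau_\eta(G):G_{\eta(0)}\to G_{\eta(1)}$, natural in $G\in\Sh_N(S)$, which restricts to parallel transport on $\Loc(S)$.
\end{lemma}

\begin{proof}
The crossing times $s_1<\dots<s_n$ cut $[0,1]$ into intervals $J_0,\dots,J_n$. The sheaf $G$ is locally constant off the curves, so $\eta^*G$ is constant on each $J_j$, with value $V_j=\Gamma(J_j,\eta^*G)$. Restricting germs at $s_j$ to either side gives a natural zigzag
\begin{equation}\label{eq:zigzag}
G_{\eta(0)}\simeq V_0\longleftarrow G_{\eta(s_1)}\lr V_1\longleftarrow\cdots\longleftarrow G_{\eta(s_n)}\lr V_n\simeq G_{\eta(1)}.
\end{equation}
In the chart \eqref{eq:model} at $\eta(s_j)$ we have $\ssupp(G)\subset\{q=0,\ p\leq0\}$. So $G$ is locally the pullback of a sheaf $G'$ on the $x$-axis with $\ssupp(G')\subset\{p\leq0\}$, by \cite[Proposition 5.4.5]{KS}. By positivity, $J_{j-1}$ lies on the side $x<0$. The fiber of $G_{\eta(s_j)}\to V_{j-1}$ is therefore $(\Gamma_{\{x\geq0\}}G')_0$. This vanishes by the definition of singular support, because $dx\notin\ssupp(G')$.

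Thus every leftward arrow in \eqref{eq:zigzag} is an isomorphism. Invert these arrows and let $\tau_\eta(G)$ be the composite. For locally constant $G$, this is the definition of parallel transport.
\end{proof}

\section{Hochschild cycles and regular functions}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}
Let $\eta$ run from $t$ to $t'$. For a $\cC$-module $X=(F,V,\phi)$, Lemmas \ref{lem:restrict} and \ref{lem:transport} give the composite
\[
\theta_\eta(X):\quad V\xrightarrow{\ \phi_t\ }(rF)_t\xrightarrow{\ \tau_\eta(rF)\ }(rF)_{t'}\xrightarrow{\ \phi_{t'}^{-1}\ }V .
\]
By \eqref{eq:P}, $\theta_\eta$ is a natural endomorphism of the functor $X\mapsto X(P)$. By the Yoneda lemma, there is $a_\eta\in \mathrm{H}^0\End_\cC(P)$ with $\theta_\eta(X)\simeq X(a_\eta)$, naturally in $X$. Explicitly, $a_\eta$ is the image of $\mathrm{id}_P$ under $\theta_\eta(\Hom_\cC(-,P))$. Set
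\[
H_\eta:=[a_\eta]\in\HH_0(\cC).
\]

On triples $(\cL,V,\phi)$ with $\cL\in\Loc(L)$, the same two lemmas identify $\theta_\eta$ with the merodromy \eqref{eq:merodromy}. This is an identification of $k$-linear natural transformations. It therefore persists after extending scalars to any simplicial commutative $k$-algebra $A$, coherently in $A$, and so it holds for the universal family over $T(L)$:
\[
\cE(a_\eta)|_{T(L)}\simeq\mu_\eta .
\]
This proves Corollary \ref{cor:main}. Taking traces and using \eqref{eq:trace} gives $\HO(H_\eta)|_{T(L)}=\tr(\mu_\eta)$, which proves Theorem \ref{thm:main}.\hfill$\Box$

\subsection{Two comments on generality}
First, the elements $a_\eta$ all lie in one algebra and can be multiplied. Hence the trace of any word in positive merodromies also comes from a Hochschild cycle. In microlocal rank one, this covers every class in $H_1(L,\ft)$ that is a sum of positive paths.

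Second, the ambient manifold $T^*\R^2$ was used only to pass to $\msh_\bL(\bL)$. Suppose that $\bL=L\cup\bigcup_iD_i$ is a relative skeleton of any Weinstein 4-manifold with Maslov data, and define $\cC$ by the same pushout with $\msh_\bL(\bL)$ in place of $\Sh_\La(\R^2)_0$. The proof applies unchanged, without Theorem \ref{thm:NS}(ii), and gives the generalized theorem of \cite[Section 4.6]{CL}.

\appendix

\section{On the meaning of positivity}\label{app}

This appendix justifies Remark \ref{rmk:positivity}. It also shows that the sign in Definition \ref{def:positive} is forced.

\begin{prop}
Let $k$ be a field and $\La$ the max-tb right-handed trefoil, with one basepoint $t$. There are a filling $L$, an $\bL$-compressing system $\D$ and loops $\eta,\eta'$ at $t$ such that:
\begin{enumerate}
\item $\eta$ is null-homologous, so all its algebraic intersection numbers vanish;
\item $\eta'$ has exactly one crossing, which is negative;
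\item neither $\tr(\mu_\eta)$ nor $\tr(\mu_{\eta'})$ extends to a regular function on $\M(\La,\ft)$.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite[Theorem 1.1]{Ca} for the singularity $x^3+y^2$, there is a skeleton $\bL=L\cup D_1\cup D_2$ in which $L$ is a once-punctured torus and $\gamma_1,\gamma_2$ are simple closed curves meeting once. We construct a family over $R=k[z]$ supported on $L\cup D_1$, by gluing as in \cite{STW}.

As $\gamma_1$ is embedded, the normal form \eqref{eq:model} holds along all of it \cite{Po}. The proof of Lemma \ref{lem:restrict} then identifies microlocal sheaves on a neighborhood of $L$ in $L\cup D_1$ with sheaves $G$ on $L$ whose singular support lies in the zero section and the half-conormal of $\gamma_1$. Such a sheaf is a local system on the pair of pants $Q=L\setminus\gamma_1$, with a map $Z:G_-\to G_+$ between its two limits along $\gamma_1$. On a collar of $\partial D_1$, the microlocal sheaf is the local system $\mathrm{cone}(Z)$, up to a shift and a rank one twist that do not depend on $G$. It extends over $D_1$ if that local system is constant. So there is $\epsilon\in k^\times$ such that $G$ extends whenever $\mathrm{cone}(Z)$ is concentrated in one degree and has monodromy $\epsilon$.

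Choose a simple loop $\alpha$ at $t$ that crosses $\gamma_1$ once, positively, and misses $\gamma_2$. Its two halves join $t$ to the two sides of $\gamma_1$, and determine free generators $\beta_-,\beta_+$ of $\pi_1(Q,t)$ parallel to $\gamma_1$. Define $G$ to have stalk $R^2$, monodromies $B_\pm$ along $\beta_\pm$, and crossing map $Z$, where
\[
B_-=\epsilon\begin{pmatrix}1+z&z\\1&1\end{pmatrix},\qquad
B_+=\epsilon\begin{pmatrix}1+z&1\\z&1\end{pmatrix},\qquad
Z=\begin{pmatrix}1&0\\0&z\end{pmatrix}.
\]
This is well defined, since $\det B_\pm=\epsilon^2$ and $ZB_-=B_+Z$. The cone of $Z$ is $R/(z)$, on which $B_+$ acts by $\epsilon$. So $G$ extends over $D_1$, and we extend it by zero over $D_2$.

Up to shift, the microstalks at smooth points of $\bL$ are $R^2$, $R/(z)$ and $0$, which are perfect over $R$. The corepresentatives of these microstalks generate the compact objects \cite{Na,GPS}. We thus obtain a map $\Spec R\to\M(\La,\ft)$, which sends $\{z\neq0\}$ into $T(L)$. There the holonomies along $\alpha$ and $\beta_-$ are $Z$ and $B_-$.

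Let $\eta$ be the commutator of $\alpha^2$ and $\beta_-$, and let $\eta'=\alpha^{-1}$. The traces of their merodromies pull back to
\[
\tr(Z^2B_-Z^{-2}B_-^{-1})=2+2z-z^3-z^{-1},\qquad \tr(Z^{-1})=1+z^{-1}.
\]
A regular function on $\M(\La,\ft)$ would pull back to an element of $k[z]$, so neither trace extends.
\end{proof}

\end{document}
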